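\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Wh}{W_{\mathrm{hyp}}}
\newcommand{\Wi}{W_{\mathrm{int}}}
\newcommand{\tV}{\widetilde{V}}
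\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Horseshoes and invariant tori for a random potential]{A short proof of the coexistence of horseshoes and invariant tori for a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a particle move on the $d$-dimensional torus under a Gaussian random trigonometric potential of degree~$L$. Enciso, Peralta-Salas and Romaniega proved that, with probability tending to~$1$ as $L\to\infty$, its dynamics has both horseshoes and a positive-volume set of invariant tori. We give a short proof of their theorem that uses no limiting random field, no ergodic theory and no Melnikov integrals. The probabilistic part is one finite-dimensional lemma, and the horseshoe comes from the hyperbolic metric of the twice punctured plane. The proof also shows that the exceptional probability is exponentially small in~$L^d$, and it extends to compact Riemannian manifolds.
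\end{abstract}

\maketitle

\section{Introduction}

One expects a typical Hamiltonian system to lie strictly between the two classical extremes of integrability and ergodicity. Markus and Meyer~\cite{MM} used transversality to turn this expectation into a Baire genericity theorem. The matter is more delicate for natural Hamiltonians
\[
H_V(q,p):=\tfrac12|p|^2+V(q)\,,
\]
since only a function of the position may be varied. For instance, the recent work~\cite{EGP} on generic potentials on~$\TT^2$ finds invariant tori and hyperbolic periodic orbits at low energies, but not horseshoes.

Enciso, Peralta-Salas and Romaniega~\cite{EPR} replaced Baire category by probability, and proved that a Gaussian random potential of high degree produces both horseshoes and invariant tori. Their proof, which is the only one we know of, follows the theory of Nazarov and Sodin~\cite{NS16}. They construct a limiting Gaussian field on~$\RR^d$, determine the support of its law, and apply ergodic theorems and an integral-geometric inequality to count its invariant sets. They then return to the torus through weak convergence of measures and semicontinuity of the counting functions. The required example of a chaotic potential is obtained by Melnikov's method.

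The aim of this paper is to prove their theorem without any of these steps. We keep from~\cite{EPR} the plan of finding, at scale~$1/L$, approximate copies of a model potential with robust dynamics, and we carry it out using two observations. The first is that multiplying a potential by a large constant only changes the unit of time. It is thus enough to find a large multiple of the model plus a bounded error. In a given ball this happens with probability bounded from below, and Gaussian concentration then shows that it happens in a fixed proportion of any large family of disjoint balls. The second is that, by Maupertuis' principle, every conformal metric on a plane domain comes from a potential. If the metric is hyperbolic, a transverse homoclinic orbit can be written down at sight.

The ingredients of both observations are known. Adding a large deterministic function to a Gaussian field is the barrier method of Nazarov and Sodin~\cite{NS09}, and Gayet and Welschinger~\cite{GW} obtained barriers, as we do, by projecting a rescaled local model onto the low frequencies. Gaussian concentration was applied to nodal counts in~\cite{NS09}, and later in~\cite{Roz,Priya}. Those counts are discontinuous and call for an analysis of unstable functions. We need only a lower bound, so we can use a Lipschitz minorant of the count instead. Symbolic dynamics in negative curvature goes back to Hadamard~\cite{Had}; for its use in mechanics through Maupertuis' principle, see e.g.~\cite{Mont}.

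To state the result, let $\TT^d:=(\RR/2\pi\ZZ)^d$ with $d\geq2$. (This restriction is implicit in~\cite{EPR}, as there are no horseshoes with one degree of freedom.) The random potential is
\[
V^L(q):=\frac1{\sqrt{d_L}}\sum_{0<|n|_\infty\leq L}a_n\,e^{in\cdot q}\,,\qquad d_L:=(2L+1)^d-1\,,
\]
where $a_{-n}=\overline{a_n}$ and, apart from this relation, the real and imaginary parts of the~$a_n$ are independent centered Gaussians of variance~$\frac12$. We write $H^L:=H_{V^L}$ and denote its Hamiltonian vector field by~$X^L$. The grid~$\cG^N$ consists of the $(2N)^d$ open cubes $\frac\pi N\big(k+(0,1)^d\big)\subset\TT^d$, with $k\in\ZZ^d$.

A {\em horseshoe}\/ is a compact invariant subset of an energy level, hyperbolic within that level, on which the flow is a suspension of the full shift on two symbols. Thus the conjugacy with the shift refers to a return map, which is what the Smale--Birkhoff theorem provides both here and in~\cite{EPR}. Volumes in phase space are taken with respect to $dq\,dp$.

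\begin{theorem}\label{T1}
There are positive constants $h_*,\nu,\nu_*,C$, depending only on~$d$, such that the following holds. If $N\geq1$ and $L\geq CN$, then with probability at least
\[
1-(2N)^d\,e^{-\nu(L/N)^d}
\]
every cube of~$\cG^N$ contains at least $\nu(L/N)^d$ pairwise disjoint balls~$U$ such that:
\begin{enumerate}
\item[(i)] For each $h\in(-h_*,h_*)$, the field $X^L$ has a horseshoe in $T^*U\cap\{H^L=h\}$.
\item[(ii)] The set $T^*U\cap\{|H^L|<h_*\}$ contains a compact union of $d$-dimensional ergodic invariant tori whose volume is between $\nu L^{-d}$ and~$CL^{-d}$.
\end{enumerate}
Moreover, for all large~$L$, the expected number of horseshoes in $\{|H^L|<h_*\}$ exceeds $\nu_*L^d$, and the expected inner volume of the ergodic invariant tori in this region exceeds~$\nu_*$.
\end{theorem}

The horseshoes counted in the last sentence lie on one energy level and have pairwise disjoint projections to~$\TT^d$. For fixed~$N$ the probability above tends to~$1$, so Theorem~\ref{T1} contains the main result of~\cite[Theorem~1.1]{EPR}, with energy interval $(-h_*,h_*)$. The non-integrability statements of~\cite[Corollary~1.2]{EPR} are deduced there from the existence of a horseshoe, so they follow as well. The explicit bound also allows us to refine the grid as $L$ grows:

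\begin{corollary}\label{cor}
There is a constant $c_0>0$ such that, almost surely, for all large~$L$, every cube of the grid with $N=\lfloor c_0L(\log L)^{-1/d}\rfloor$ contains a ball with properties {\rm(i)} and~{\rm(ii)}.
\end{corollary}

The paper is arranged as follows. Section~\ref{S.gauss} contains the probabilistic lemma and Section~\ref{S.model} the model potential. In Section~\ref{S.estimates} we check the hypotheses of the lemma with Parseval's identity, and in Section~\ref{S.proof} we deduce Theorem~\ref{T1} and Corollary~\ref{cor}. Section~\ref{S.manifolds}, which is not needed for these results, treats compact manifolds. Nothing proved in~\cite{EPR} is used. Besides the Smale--Birkhoff and KAM theorems, on which~\cite{EPR} also relies, the proof of Theorem~\ref{T1} quotes the Gaussian concentration inequality and the covering of $\CC\setminus\{0,1\}$ by the upper half-plane.

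\section{A lemma on Gaussian vectors}
\label{S.gauss}

Let $v$ be a standard Gaussian vector in a finite-dimensional Euclidean space $(E,|\cdot|_E)$. The Gaussian concentration inequality~\cite[Theorem~5.6]{BLM} states that, if $F:E\to\RR$ is $\ell$-Lipschitz and $t>0$, then
\begin{equation}\label{E.conc}
\bP\{F(v)\leq\bE F(v)-t\}\leq e^{-t^2/(2\ell^2)}\,.
\end{equation}

All the probability theory we need is in the next lemma. In the application, $v$ is the random potential, $W$ is the model, and $\cR_j$ restricts a function to the $j$th ball and rescales it.

\begin{lemma}\label{L.gauss}
Given $K,\de>0$, there are constants $A,c>0$, depending only on $K$ and~$\de$, with the following property. Let $\cR_1,\dots,\cR_m$ be linear maps from~$E$ to a normed space $(Y,\|\cdot\|)$, and let $W\in Y$. Assume that:
\begin{enumerate}
\item[(a)] $\bE\|\cR_jv\|^2\leq K^2$ for each~$j$.
\item[(b)] $\sum_j\|\cR_jf\|^2\leq K^2|f|_E^2$ for all $f\in E$.
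\item[(c)] For each~$j$ there is $w_j\in E$ with $|w_j|_E\leq K$ and $\|\cR_jw_j-W\|\leq\de/4$.
\end{enumerate}
Then, with probability at least $1-e^{-cm}$, at least $cm$ indices~$j$ satisfy
\begin{equation}\label{E.good}
\|A^{-1}\cR_jv-W\|<\de\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $A:=8K/\de$, $\beta:=\frac12e^{-A^2K^2/2}$ and $D_j(f):=\|A^{-1}\cR_jf-W\|$.

Fix an index~$j$. By~(a) and Chebyshev's inequality, $v$ belongs to the set $S:=\{f\in E:\|\cR_jf\|\leq2K\}$ with probability at least~$\frac34$. Since $S=-S$, the formula for the Gaussian density gives, for any $u\in E$,
\[
\bP\{v\in u+S\}=e^{-|u|_E^2/2}\,\bE\big[1_S(v)\cosh\langle u,v\rangle\big]\geq\tfrac34\,e^{-|u|_E^2/2}\,.
\]
Take $u:=Aw_j$. By~(c), on $u+S$ we have $D_j\leq\de/4+2K/A=\de/2$. Hence
\[
\bP\{D_j(v)\leq\de/2\}\geq\beta\,.
\]

The number of indices that satisfy~\eqref{E.good} is at least $F(v)$, where
\[
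F(f):=\sum_{j=1}^m\max\{0,\,1-D_j(f)/\de\}\,,
\]
and we have just shown that $\bE F(v)\geq\beta m/2$. By the Cauchy--Schwarz inequality and~(b),
\[
|F(f)-F(f')|\leq\frac1{A\de}\sum_{j=1}^m\|\cR_j(f-f')\|\leq\frac{\sqrt m}8\,|f-f'|_E\,.
\]
Therefore~\eqref{E.conc} yields $\bP\{F(v)\leq\beta m/4\}\leq e^{-2\beta^2m}$, and we can take $c:=\beta^2/4$.
\end{proof}

\section{Dynamics of a model potential on~$\RR^d$}
\label{S.model}

We denote the canonical coordinates of~$\RR^{2d}$ by $(x,P)$, so that $H_w=\frac12|P|^2+w(x)$. All Hamiltonians are smooth. We use two classical theorems in the following form.

\smallskip
\noindent{\em Smale--Birkhoff theorem.} Let $\ga\subset\{H_0=0\}$ be a periodic orbit of~$H_0$ that is hyperbolic within this level. Suppose that its stable and unstable manifolds meet transversally, within the level, along an orbit $\ga'\neq\ga$. If $\Om$ is a neighborhood of $\ga\cup\ga'$, then every $H$ that is close enough to~$H_0$ in $C^2(\Om)$ has a horseshoe in $\Om\cap\{H=0\}$. This is the homoclinic theorem~\cite[Theorem~5.3.5]{GH} together with the persistence of transverse homoclinic orbits under $C^1$-small perturbations~\cite[Chapter~6]{KH}; the zero levels of $H$ and~$H_0$ are identified near $\ga\cup\ga'$ by the implicit function theorem.

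\smallskip
\noindent{\em KAM theorem}~\cite{Pos} (see also~\cite[Theorem~A]{Bou}). Let $D\subset\RR^d$ be an open ball, and let $\fh(I)$ be real analytic with positive definite Hessian in a neighborhood of~$\overline D$. There is an integer $r\geq2$ such that, for every $H$ close enough to~$\fh$ in $C^r(\TT^d\times D)$, at least half of the volume of $\TT^d\times D$ is filled by a compact union of $d$-dimensional invariant tori. On each of them the flow is conjugate to a linear flow with Diophantine frequencies, and so it is ergodic.

\smallskip
We begin with the chaotic part of the model. Let $\HH$ be the upper half-plane, and let $\Gamma$ be the group of M\"obius maps given by the matrices of $\mathrm{SL}_2(\ZZ)$ that are congruent to the identity modulo~$2$. The modular function is a holomorphic covering $\HH\to\CC\setminus\{0,1\}$ with deck group~$\Gamma$ \cite[Chapter~7]{Ahl}. The hyperbolic metric of~$\HH$ therefore descends to a conformal metric $\rho(z)\,|dz|$ on $\CC\setminus\{0,1\}$. Writing $x=(z,y)\in\CC\times\RR^{d-2}$, we set
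\[
\Wh(x):=-\tfrac12\rho(z)^2-\tfrac12|y|^2\,,\qquad z\neq0,1\,.
\]

\begin{lemma}\label{L.homoclinic}
Within its zero energy level, $H_{\Wh}$ has a hyperbolic periodic orbit with a transverse homoclinic orbit.
\end{lemma}

\begin{proof}
Suppose first that $d=2$. Since $H_{\Wh}=\rho^2\cdot\frac12(\rho^{-2}|P|^2-1)$, the flow on the zero level is a time change of the unit speed geodesic flow of~$\rho\,|dz|$. It suffices to prove the claim for the latter.

Label each oriented geodesic of~$\HH$ by its initial and final endpoints $(\xi_-,\xi_+)$. These are smooth coordinates on any small cross-section of the geodesic flow. The group~$\Gamma$ contains the maps
\[
\zeta\mapsto\zeta+2\qquad\text{and}\qquad G(\zeta):=\frac{3\zeta+4}{2\zeta+3}\,.
\]
The map~$G$ fixes $\pm\sqrt2$, and $G'(\pm\sqrt2)=(3\pm2\sqrt2)^{-2}$. It thus moves the geodesic $(-\sqrt2,\sqrt2)$ forward along itself, and this geodesic projects to a periodic orbit~$\ga$. The corresponding Poincar\'e map is $(\xi_-,\xi_+)\mapsto(G^{-1}\xi_-,G^{-1}\xi_+)$, which contracts~$\xi_-$ and expands~$\xi_+$. So $\ga$ is hyperbolic, and its unstable manifold $W^{\mathrm u}(\ga)$ is the projection of the surface $\{\xi_-=-\sqrt2\}$ of the unit tangent bundle of~$\HH$. Its stable manifold $W^{\mathrm s}(\ga)$ is the projection of $\{\xi_+=\sqrt2\}$, hence also of $\{\xi_+=\sqrt2+2\}$.

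The surfaces $\{\xi_-=-\sqrt2\}$ and $\{\xi_+=\sqrt2+2\}$ meet transversally along the geodesic $(-\sqrt2,\sqrt2+2)$. Its projection~$\ga'$ is different from~$\ga$: the maps in~$\Gamma$ have integer coefficients, so the two endpoints of any lift of~$\ga$ are conjugate in $\mathbb Q(\sqrt2)$. This settles the case $d=2$.

If $d>2$, the system is the product of the previous one and the linear saddle $\dot y=\eta$, $\dot\eta=y$. The orbit $\ga\times\{0\}$ is hyperbolic within the zero level, since its new multipliers are $e^{\pm\tau}$, with $\tau$ its period. Its stable and unstable manifolds are
\[
W^{\mathrm s}(\ga)\times\{\eta=-y\}\qquad\text{and}\qquad W^{\mathrm u}(\ga)\times\{\eta=y\}\,.
\]
Along $\ga'\times\{0\}$ their tangent spaces span a space of dimension $3+2(d-2)=2d-1$, which is the dimension of the level.
\end{proof}

The invariant tori need not be close to the horseshoe, so we can take them from an unrelated potential and put the two side by side.

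\begin{proposition}\label{P.model}
There are open balls $B,B'\subset\RR^d$ centered at the origin, a function $W\in C^\infty_c(B)$ with $\int W=0$, an integer~$r$ and constants $\de_0,\ka,v_0>0$ such that the following holds. If $\Om:=B\times B'$ and $\|H-H_W\|_{C^r(\Om)}<\de_0$, then:
\begin{enumerate}
\item[(i)] For each $h\in(-\ka,\ka)$, $H$ has a horseshoe in $\Om\cap\{H=h\}$.
\item[(ii)] The set $\Om\cap\{|H|<\ka\}$ contains a compact union of $d$-dimensional ergodic invariant tori of volume at least~$v_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Wi(x):=x_1^4+\dots+x_d^4-1$. For $e>0$, the closed curve $\frac12P_j^2+x_j^4=e$ encloses an area proportional to~$e^{3/4}$. In action-angle variables, $H_{\Wi}$ is therefore
\[
\fh(I)=b\,\big(I_1^{4/3}+\dots+I_d^{4/3}\big)-1\,,\qquad I\in(0,\infty)^d\,,
\]
with $b>0$. This function is analytic and has positive definite Hessian. The tori with $\fh(I)<1$ lie in $Z\times\{|P|<2\}$, where $Z:=[-2,2]^d$.

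The union of the two orbits of Lemma~\ref{L.homoclinic} is compact. Translate $\Wh$ so that the projection~$Z'$ of this union to~$\RR^d$ is disjoint from~$Z$. Choose $W\in C^\infty_c(\RR^d)$ equal to~$\Wi$ near~$Z$ and to~$\Wh$ near~$Z'$, and adjust it away from $Z\cup Z'$ so that $\int W=0$. Take $B,B'$ so large that $B$ contains the support of~$W$ and $\Om$ contains the above orbits and tori.

The Smale--Birkhoff theorem, applied to $H-h$, gives $\ka\in(0,1)$ such that (i) holds whenever $\|H-H_W\|_{C^2(\Om)}<\ka$. Next choose a ball~$D$ with closure in $(0,\infty)^d$ on which $|\fh|<\ka/2$. The action-angle map preserves volume and is smooth near $\TT^d\times\overline D$. Hence the KAM theorem gives $r\geq2$ and $\de_0\in(0,\ka/2)$ for which (ii) holds, with $v_0$ half the volume of $\TT^d\times D$.
\end{proof}

\section{Estimates for the rescaled potential}
\label{S.estimates}

From now on we fix the objects of Proposition~\ref{P.model}, which depend only on~$d$, and we denote the radius of~$B$ by~$R$. We also fix an even integer $s>r+d/2$ and, by Sobolev's inequality, a constant $\de>0$ such that
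\begin{equation}\label{E.sobolev}
\|w-W\|_{H^s(B)}<\de\quad\Longrightarrow\quad\|w-W\|_{C^r(B)}<\de_0/2\,.
\end{equation}
Here $\|w\|^2_{H^s(B)}:=\sum_{|\al|\leq s}\|\pd^\al w\|^2_{L^2(B)}$.

Let $E$ be the space of real trigonometric polynomials with frequencies $0<|n|_\infty\leq L$, with the norm
\[
|f|_E^2:=d_L\,(2\pi)^{-d}\,\|f\|^2_{L^2(\TT^d)}\,.
\]
Then $|V^L|_E^2=\sum_n|a_n|^2$, and $V^L$ is a standard Gaussian vector in~$E$.

\begin{proposition}\label{P.estimates}
There are constants $\La,K>0$, depending only on~$d$, with the following property. Let $\ep:=\La/L$, and let $U_j:=q_j+\ep B$, $1\leq j\leq m$, be pairwise disjoint balls embedded in~$\TT^d$. Then hypotheses {\rm(a)--(c)} of Lemma~\ref{L.gauss} hold with
\[
v:=V^L\,,\qquad Y:=H^s(B)\,,\qquad\cR_jf(x):=f(q_j+\ep x)\,.
\]
\end{proposition}

\begin{proof}
Put $\La:=4\|\nabla W\|_{H^s(B)}/\de$ and $K_0^2:=\sum_{|\al|\leq s}\La^{2|\al|}$. For smooth functions on~$\TT^d$, define
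\[
\|f\|_{k,\ep}^2:=\ep^{-d}\sum_{|\al|\leq k}\|(\ep\pd)^\al f\|^2_{L^2(\TT^d)}\,.
\]
As the balls are disjoint, a change of variables gives
\begin{equation}\label{E.disjoint}
\sum_j\|\cR_jf\|^2_{H^s(B)}\leq\|f\|^2_{s,\ep}\,.
\end{equation}
On~$E$ we have $\|f\|_{0,\ep}=\si|f|_E$, where $\si^2:=(2\pi/\ep)^d/d_L$. Since $(2L)^d\leq d_L\leq(3L)^d$, the number~$\si^2$ lies between $(2/\La)^d$ and $(\pi/\La)^d$ for every~$L$.

The frequencies of~$E$ satisfy $|\ep n|_\infty\leq\La$. Hence
\[
\bE\,|\pd^\al(\cR_jV^L)(x)|^2=d_L^{-1}\sum_{0<|n|_\infty\leq L}|(\ep n)^\al|^2\leq\La^{2|\al|}\,,
\]
and $\bE\|\cR_jV^L\|^2_{H^s(B)}\leq|B|K_0^2$, which is~(a). For the same reason, Parseval's identity gives $\|f\|_{s,\ep}\leq K_0\si|f|_E$ on~$E$. Together with~\eqref{E.disjoint}, this is~(b).

To prove~(c), let $W_j$ be the function supported in~$U_j$ with $\cR_jW_j=W$, and let $w_j$ be its $L^2$-orthogonal projection onto~$E$. Then
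\[
|w_j|_E\leq\si^{-1}\|W_j\|_{0,\ep}=\si^{-1}\|W\|_{L^2(B)}\,.
\]
Since $W_j$ has zero mean, all the frequencies of $w_j-W_j$ satisfy $|\ep n|>\La$. By~\eqref{E.disjoint} and Parseval's identity,
\[
\|\cR_jw_j-W\|_{H^s(B)}\leq\|w_j-W_j\|_{s,\ep}\leq\La^{-1}\|\ep\nabla W_j\|_{s,\ep}=\La^{-1}\|\nabla W\|_{H^s(B)}=\de/4\,.
\]
All these bounds are independent of $L$, $m$ and the points~$q_j$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}
\label{S.proof}

Take $\La,K$ from Proposition~\ref{P.estimates}, and let $A,c$ be the constants that Lemma~\ref{L.gauss} assigns to $K$ and~$\de$. We set $\ep:=\La/L$ and $h_*:=A\ka$.

\subsubsection*{Horseshoes and invariant tori in every cube}

If $L\geq R\La N$, each cube of~$\cG^N$ contains
\[
m:=\Big\lfloor\frac{\pi L}{2R\La N}\Big\rfloor^d\geq\Big(\frac{L}{2R\La N}\Big)^d
\]
pairwise disjoint balls $U_j=q_j+\ep B$. By Proposition~\ref{P.estimates} and Lemma~\ref{L.gauss}, with probability at least $1-e^{-cm}$ there are at least $cm$ of them for which the potential
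\[
w(x):=A^{-1}\,V^L(q_j+\ep x)
\]
satisfies $\|w-W\|_{H^s(B)}<\de$. For such a ball, \eqref{E.sobolev} shows that Proposition~\ref{P.model} applies to~$H_w$.

The map $\Psi(x,P):=(q_j+\ep x,\sqrt A\,P)$ sends $\Om$ into $T^*U_j$, multiplies the symplectic form by~$\ep\sqrt A$, and satisfies $H^L\circ\Psi=A\,H_w$. It therefore conjugates the flows of $H_w$ and~$H^L$ up to a constant rescaling of time. It multiplies energies by~$A$ and volumes by $(\La\sqrt A)^dL^{-d}$. So $U_j$ has properties (i) and~(ii) of Theorem~\ref{T1}, and the volume of the tori is between $v_0(\La\sqrt A)^dL^{-d}$ and $|\Om|(\La\sqrt A)^dL^{-d}$. A union bound over the $(2N)^d$ cubes proves the first assertion of the theorem, for $\nu\in(0,1)$ small enough and $C$ large enough.

\subsubsection*{The expected values}

Take $N=1$. For large~$L$, the event just constructed has probability at least~$\frac12$. On this event there are at least $\nu L^d$ disjoint balls with properties (i) and~(ii). They give at least $\nu L^d$ horseshoes on the level $\{H^L=0\}$, and a compact union of ergodic invariant tori in $\{|H^L|<h_*\}$ of volume at least~$\nu^2$. Both expectation bounds follow, with $\nu_*:=\nu^2/3$. Note that the event is defined by the open conditions~\eqref{E.good}, so the bounds hold even for lower integrals and no question of measurability arises. This completes the proof of Theorem~\ref{T1}.\hfill\qed

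\subsubsection*{Proof of Corollary~\ref{cor}}

Choose $c_0$ with $\nu c_0^{-d}\geq d+2$. For large~$L$, the exceptional probability in Theorem~\ref{T1} is then at most $(2L)^dL^{-d-2}$. This is summable, so the Borel--Cantelli lemma applies.\hfill\qed

\section{Random potentials on a compact manifold}
\label{S.manifolds}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\geq2$. Let $u_0,u_1,\dots$ be an orthonormal basis of real eigenfunctions of~$-\Delta$, with eigenvalues $0=\la_0<\la_1\leq\cdots$. As in~\cite[Section~6]{EPR}, consider the Hamiltonian $\frac12|p|_g^2+\tV^J(q)$, where
\[
\tV^J:=J^{-1/2}\sum_{i=1}^Ja_iu_i
\]
and the $a_i$ are independent standard real Gaussians. It is shown in~\cite[Theorem~6.1]{EPR} that the expected number of horseshoes tends to infinity with~$J$, without a rate. Since Lemma~\ref{L.gauss} does not require translation invariance, it gives a linear lower bound.

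\begin{theorem}\label{T2}
There is $h_*>0$ such that, for each nonempty open set $O\subset M$, the following holds for some $\nu,C>0$ and all large~$J$. With probability at least $1-e^{-\nu J}$, the set $O$ contains at least $\nu J$ pairwise disjoint balls with properties {\rm(i)} and~{\rm(ii)} of Theorem~\ref{T1} for this Hamiltonian, with $J$ in place of~$L^d$.
\end{theorem}

\begin{proof}
The potential $\tV^J$ is a standard Gaussian vector in the span~$E$ of $u_1,\dots,u_J$, with $|f|_E^2:=J\|f\|_{L^2}^2$. Let $\ep:=\La\la_J^{-1/2}$, where $\La$ will be fixed below. By Weyl's law, $\si^2:=\ep^{-d}/J$ stays between two positive constants that depend on~$\La$. For large~$J$, the set~$O$ contains $m\geq c_O\,\ep^{-d}$ disjoint geodesic balls of radius~$2R\ep$, with $c_O>0$. Call their centers~$q_j$, and put
\[
\phi_j(x):=\exp_{q_j}(\ep x)\,,\qquad\cR_jf:=f\circ\phi_j|_B\,,\qquad g_j:=\ep^{-2}\phi_j^*g\,,
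\]
using any orthonormal frame at~$q_j$. As $\ep\to0$, the metrics $g_j$ tend to the Euclidean metric on~$2B$ with all their derivatives, uniformly in the centers. The constants $C_k,C'$ below do not depend on $\La$, $J$ or the centers, provided that $\ep$ is small.

Let $\cL:=1-\ep^2\Delta$ and, for even~$k$, $\|f\|_{k,\ep}:=\ep^{-d/2}\|\cL^{k/2}f\|_{L^2}$. In the chart~$\phi_j$ we have $\cL=1-\Delta_{g_j}$. Summing the interior elliptic estimates for $\cL^{k/2}$ on $B\subset2B$ over the disjoint balls, and using that $\cL\geq1$, we get
\begin{equation}\label{E.elliptic}
\sum_j\|\cR_jf\|^2_{H^k(B)}\leq C_k\|f\|^2_{k,\ep}\,.
\end{equation}
On~$E$ we have $\|f\|_{k,\ep}\leq(1+\La^2)^{k/2}\si|f|_E$, so the case $k=s$ gives~(b). The case $k=s+2d$ and Sobolev's inequality bound the norms of the functionals $f\mapsto\pd^\al(\cR_jf)(x)$ on~$E$, uniformly in $J$, $j$, $x\in B$ and $|\al|\leq s$. The variance of a linear functional of a standard Gaussian vector is its squared norm, so (a) follows.

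For~(c), let $W_j$ be $W\circ\phi_j^{-1}$ extended by zero, so that $\|W_j\|_{k,\ep}\leq C_k$. Its orthogonal projection $w_j$ onto~$E$ satisfies $|w_j|_E\leq C_0/\si$. The difference $W_j-w_j$ is the sum of the mean of~$W_j$, which is $O(\ep^d)$, and the projection of~$W_j$ onto the span of the $u_i$ with $i>J$, where $\cL\geq\La^2$. By~\eqref{E.elliptic},
\[
\|\cR_jw_j-W\|_{H^s(B)}\leq C'\big(\ep^d+\La^{-2}\|W_j\|_{s+2,\ep}\big)\,.
\]
This is at most $\de/4$ if we fix $\La$ large and then take $J$ large. Thus Lemma~\ref{L.gauss} applies, with constants $A,c$ independent of $J$ and~$O$.

Finally, let $j$ satisfy~\eqref{E.good}, and let $\Psi$ be the cotangent lift of~$\phi_j$ followed by multiplication of the momenta by~$\ep\sqrt A$. The map~$\Psi$ multiplies the symplectic form by~$\ep\sqrt A$ and pulls the Hamiltonian back to~$AH$, where
\[
H:=\tfrac12|P|^2_{g_j}+A^{-1}\cR_j\tV^J\,.
\]
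By~\eqref{E.sobolev} and the convergence of~$g_j$, we have $\|H-H_W\|_{C^r(\Om)}<\de_0$ for large~$J$. Proposition~\ref{P.model} then shows that the ball $\phi_j(B)$ has properties (i) and~(ii) with $h_*:=A\ka$, the volumes being multiplied by $(\ep\sqrt A)^d$. As $\ep^{-d}$ is comparable to~$J$, the theorem follows.
\end{proof}

\end{document}
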